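\documentclass[11pt,leqno]{scrartcl}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}_{\omega_0}}
\newcommand{\Lc}{\Lambda_{\omega_0}}
\newcommand{\Ray}{\mathcal{R}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the existence of an optimal domain for the buckling
load of a clamped plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract } We give a short, self-contained proof of
Stollenwerk's theorem that the buckling load attains its minimum among all open
subsets of $\R^n$ ($n\geq2$) of given measure, bounded or not. The optimal set
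is connected and its eigenfunction has a log-Lipschitz gradient. The proof needs
no concentration-compactness lemma, no biharmonic replacement, no bootstrap and
no potential theory.

\section{Introduction}

The buckling load of a clamped plate occupying an open set $\Omega\subset\R^n$
of finite measure is
\[
  \Lambda(\Omega):=\inf\{\Ray(v): v\in W^{2,2}_0(\Omega),\ v\neq0\},
  \qquad\text{where}\quad
  \Ray(v):=\frac{\int_{\R^n}\abs{\Delta v}^2dx}{\int_{\R^n}\abs{\nabla v}^2dx}.
\]
Given $n\geq2$ and $\omega_0>0$, one wants to minimize $\Lambda$ in the class
\[
  \Oc:=\{\Omega\subset\R^n:\Omega\text{ open},\ 0<\abs{\Omega}\leq\omega_0\}.
\]
The problem goes back to P\'olya and Szeg\H{o} \cite{PS}, whose conjecture is
that balls are optimal.

In the plane, Ashbaugh and Bucur \cite{AB} obtained a minimizer among simply
connected sets, and a minimizer in $\Oc$ for a relaxed buckling load.
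Stollenwerk \cite{Sto} proved that $\Lambda$ itself has a minimizer in $\Oc$, in
every dimension. More precisely, up to translations and a subsequence, the
eigenfunctions of a minimizing sequence converge to a function $u$ which is of
class $C^{1,\alpha}$ for every $\alpha<1$, and
$\{u\neq0\}\cup\{\nabla u\neq0\}$ is a connected optimal set of measure
$\omega_0$. This is the theorem that we reprove.

Existence and openness of optimal sets for polyharmonic operators were later
studied by Leylekian \cite{Ley} and Frank \cite{Fra}. For the related fourth
order Alt--Caffarelli problem, a log-Lipschitz estimate for the gradient in the
plane is given by Lamboley and Nahon \cite[Section~2]{LN}, following Grunau and
M\"uller \cite{GM}. De Philippis, Hirsch and Nahon \cite{DHN} proved the optimal
$C^{1,1}$ regularity in every dimension. Very recently, proofs of the
P\'olya--Szeg\H{o} conjecture itself have appeared in preprints of Tang and
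Zhang ($n=2$), of Dai, Sun and Zhang \cite{DSZ1,DSZ2}, and of S.~Zhang; see
\cite{Mor} for an account. They give much more than existence, by way of
symmetrization and of delicate pointwise inequalities built from the
eigenfunction of the ball. None of these results is used below.

Let us recall the three stages of the proof in \cite{Sto}. First, as in
\cite{AB}, a concentration-compactness lemma is applied, and vanishing and
dichotomy are ruled out. Second, $u$ is compared with its biharmonic
replacements on balls. A decay estimate for biharmonic functions, an iteration
lemma and a bootstrap whose length grows with $n$ lead to the hypothesis of
Morrey's Dirichlet growth theorem. (The estimates in \cite{LN,DHN} also rest on
replacement and iteration.) Third, the spectral synthesis theorem
\cite[Theorem~9.1.3]{AH} shows that $u$ satisfies the clamped boundary
conditions.

In the present paper each stage is replaced by a direct argument. The first two
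come from a single scaling inequality, \eqref{eq:scaling} below. Applied to
$u_k-u$, it shows that a nonzero weak limit $u$ of a minimizing sequence
$(u_k)_k$ is already a minimizer, so dichotomy never has to be discussed.
Applied to $u$ plus or minus a bump function, it bounds the mollifications of
$\Delta^2u+\Ray(u)\Delta u$. One division in Fourier space then shows, in all
dimensions at once, that $\nabla u$ is log-Lipschitz. This modulus of continuity
is good enough to settle the third stage with an explicit cut-off. Apart from
elementary properties of Sobolev functions, we use only Rellich's theorem and
the Fourier transform.

The individual devices are classical. Minimizing over functions rather than sets
is the point of view of Alt and Caffarelli \cite{AC}, also taken in
\cite{AB,Sto}. Translating to obtain a nonzero weak limit and then splitting the
energy is the method of Lieb \cite{Lieb} and of Brezis and Lieb \cite{BL}. Bump
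functions are used to bound $\Delta u$ in second order shape optimization, see
\cite{BHP,BMPV}. The passage from mollifications to a modulus of continuity is a
standard Littlewood--Paley argument, see \cite[Chapter~2]{BCD} and \cite{Tri}.
The cut-off is a dyadic version of the one of Ahlfors \cite{Ahl} and Bers
\cite{Bers}. Our contribution is the short route to the theorem that results
from combining them.

\section{Existence of an optimal domain}

We write $\norm{\cdot}$ for the norm of $L^2(\R^n)$ and regard
$W^{2,2}_0(\Omega)$ as the closure of $C_c^\infty(\Omega)$ in $W^{2,2}(\R^n)$.
For $v\in W^{2,2}(\R^n)$ let $S(v):=\{v\neq0\}$, a set defined up to measure
zero. Recall that $\nabla v$ and $D^2v$ vanish almost everywhere outside $S(v)$,
that $\norm{D^2v}=\norm{\Delta v}$, and that $\norm{v}+\norm{\Delta v}$ is an
equivalent norm on $W^{2,2}(\R^n)$.

Call $v\in W^{2,2}(\R^n)$ \emph{admissible} if $0<\abs{S(v)}\leq\omega_0$.
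Clearly
\begin{equation}\label{eq:lambda}
  \lambda:=\inf\{\Ray(v): v\text{ admissible}\}
  \ \leq\ \Lc:=\inf_{\Omega\in\Oc}\Lambda(\Omega).
\end{equation}
An admissible $u$ with $\Ray(u)=\lambda$ will be called a \emph{minimizing
function}.

Replacing $v$ by $v(\cdot/t)$ multiplies $\abs{S(v)}$ by $t^n$ and the positive
number $\Ray(v)$ by $t^{-2}$. Hence
\begin{equation}\label{eq:volume}
  \abs{S(u)}=\omega_0\quad\text{for every minimizing function }u.
\end{equation}
Moreover, a dilation carries the problem for one value of $\omega_0$ into the
problem for any other. So we may take $\omega_0$ so large that
\[
  \omega_0\geq1\qquad\text{and}\qquad\lambda<1 .
\]

We work with the quadratic form
\[
  Q(v,w):=\int_{\R^n}(\Delta v\,\Delta w-\lambda\,\nabla v\cdot\nabla w)\,dx,
  \qquad Q(v):=Q(v,v).
\]
It is nonnegative on admissible functions, and among these it vanishes exactly
on the minimizing ones. More generally, for $v\in W^{2,2}(\R^n)$ and
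$\delta\geq0$,
\begin{equation}\label{eq:scaling}
  \abs{S(v)}\leq\omega_0+\delta
  \quad\Longrightarrow\quad
  Q(v)\geq-\delta\,\norm{\Delta v}^2 .
\end{equation}
Indeed, $\omega_0+\delta\leq(1+\delta)\omega_0$, so
$v((1+\delta)^{1/n}\,\cdot)$ is admissible unless $v=0$. This gives
$\lambda\norm{\nabla v}^2\leq(1+\delta)^{2/n}\norm{\Delta v}^2
\leq(1+\delta)\norm{\Delta v}^2$.

Throughout, $\eta\in C_c^\infty(B_{1/4})$ is a fixed even, nonnegative function
with integral $1$, and $\eta_r:=r^{-n}\eta(\cdot/r)$. Let $f\in W^{1,2}(\R^n)$
be scalar or vector valued. Averaging
$\norm{f-f(\cdot-h)}\leq\abs{h}\,\norm{\nabla f}$ against $\eta_r(h)$ gives
$\norm{f-\eta_r*f}\leq\frac r4\norm{\nabla f}$. Therefore
\begin{equation}\label{eq:mollify}
  \norm{f}\leq\frac r4\,\norm{\nabla f}+\norm{\eta_r*f}_{L^2(S)}
  \qquad\text{if $f=0$ a.e.\ outside $S$}.
\end{equation}

\begin{proposition}\label{prop:existence}
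Let $(u_k)_k$ be admissible functions with $\norm{\nabla u_k}=1$ and
$\Ray(u_k)\to\lambda$. After suitable translations, a subsequence converges in
$W^{2,2}(\R^n)$ to a minimizing function. In particular, minimizing functions
exist.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We find a nonzero weak limit. By \eqref{eq:mollify} and the
Cauchy--Schwarz inequality,
\[
  \norm{u_k}\leq\frac r4+\omega_0^{1/2}r^{-n/2}\norm{\eta}\,\norm{u_k}.
\]
Taking $r$ large, we see that $(u_k)_k$ is bounded in $W^{2,2}(\R^n)$. For large
$k$ we have $\norm{D^2u_k}^2=\Ray(u_k)\leq1$, and \eqref{eq:mollify} with
$f=\nabla u_k$ and $r=1$ gives
\[
  \frac34\leq\omega_0^{1/2}\sup_{\R^n}\abs{\eta*\nabla u_k}.
\]
Translate $u_k$ so that $\abs{(\eta*\nabla u_k)(0)}\geq\frac12\omega_0^{-1/2}$.
A subsequence converges to some $u$ weakly in $W^{2,2}(\R^n)$ and, by Rellich's
theorem, almost everywhere. The last inequality passes to the weak limit, so
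$u\neq0$.

\textbf{Step 2.} We show that $u$ is minimizing. Almost every point of $S(u)$
lies in $S(u_k)$ for all large $k$. Hence $u$ is admissible by Fatou's lemma,
and $\delta_k:=\abs{S(u)\setminus S(u_k)}\to0$ by dominated convergence. The
function $w_k:=u_k-u$ vanishes outside the set $S_k:=S(u_k)\cup S(u)$, and
$\abs{S_k}\leq\omega_0+\delta_k$. By \eqref{eq:scaling}, weak convergence and
$Q(u_k)\to0$,
\[
  -\delta_k\norm{\Delta w_k}^2\leq Q(w_k)=Q(u_k)-2Q(u_k,u)+Q(u)
  \longrightarrow-Q(u).
\]
The left-hand side tends to $0$. Thus $Q(u)\leq0$, which means that $u$ is a
minimizing function. It also follows that $Q(w_k)\to0$.

\textbf{Step 3.} We show that the convergence is strong. By \eqref{eq:volume},
$\abs{S_k\setminus S(u)}\leq\delta_k$. Let $f_k$ stand for $w_k$ or for
$\nabla w_k$. Since $f_k\rightharpoonup0$ in $L^2$, for fixed $r$ the functions
$\eta_r*f_k$ are uniformly bounded and tend to $0$ pointwise. Hence
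$\norm{\eta_r*f_k}_{L^2(S_k)}\to0$, and \eqref{eq:mollify} gives
$\limsup_k\norm{f_k}\leq\frac r4\sup_k\norm{\nabla f_k}$ for every $r>0$. So
$w_k\to0$ in $W^{1,2}(\R^n)$, and then
$\norm{\Delta w_k}^2=Q(w_k)+\lambda\norm{\nabla w_k}^2\to0$.
\end{proof}

\subsection{Regularity of minimizing functions}

For the rest of the paper, $u$ is any minimizing function. Constants $C$ may
depend on $n$, $\omega_0$, $u$ and on fixed auxiliary functions such as $\eta$,
but not on points, radii or indices.

\begin{lemma}\label{la:bump}
For $0<r\leq1$ the function $g_r:=r^4(\Delta^2+\lambda\Delta)(\eta_r*u)$
satisfies $\abs{g_r}\leq Cr^2$ in $\R^n$.
\end{lemma}

\begin{proof}
Fix $x\in\R^n$ and set $\varphi(y):=r^2\eta((x-y)/r)$. Then
$\abs{S(\varphi)}\leq r^n$ and
$Q(\varphi)\leq\norm{\Delta\varphi}^2=r^n\norm{\Delta\eta}^2$. We apply
\eqref{eq:scaling} to $u\pm\varphi$ with $\delta=r^n$. Since $Q(u)=0$,
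\[
  -Cr^n\leq Q(u\pm\varphi)=\pm2Q(u,\varphi)+Q(\varphi)
  \leq\pm2Q(u,\varphi)+Cr^n .
\]
So $\abs{Q(u,\varphi)}\leq Cr^n$. On the other hand
$\varphi=r^{n+2}\eta_r(x-\cdot)$, and integration by parts gives
\[
  Q(u,\varphi)=\int_{\R^n}u\,(\Delta^2+\lambda\Delta)\varphi\,dy
  =r^{n-2}g_r(x).\qedhere
\]
\end{proof}

The part of $u$ with frequencies of size $1/r$ can be recovered from $g_r$. This
gives all the regularity that we need.

\begin{theorem}\label{theo:regularity}
The function $u$ has a representative in $C^1(\R^n)$ with $u$ and $\nabla u$
bounded. For all $x,y\in\R^n$ and all integers $N\geq1$,
\begin{equation}\label{eq:loglip}
  \abs{\nabla u(x)-\nabla u(y)}\leq C\,\bigl(N\abs{x-y}+2^{-N}\bigr).
\end{equation}
In particular, $\nabla u$ is log-Lipschitz, and hence $\alpha$-H\"older
continuous on $\R^n$ for all $\alpha\in(0,1)$.
\end{theorem}

\begin{proof}
We use the Fourier transform $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. Fix an
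even function $\chi\in C_c^\infty(B_4)$ with $\chi=1$ on $B_2$. Then
$\beta(\xi):=\chi(\xi)-\chi(2\xi)$ is supported in the annulus
$A:=\{1\leq\abs{\xi}\leq4\}$. Define $f_0,f_1,\dots$ by
\[
  \hat f_0=\chi\,\hat u,\qquad
  \hat f_j=\beta(2^{-j}\cdot)\,\hat u\quad(j\geq1).
\]
As $\hat f_0+\dots+\hat f_N=\chi(2^{-N}\cdot)\,\hat u$, we have
$u=\sum_{j\geq0}f_j$ in $L^2(\R^n)$. We claim that
\begin{equation}\label{eq:blocks}
  \sup_{\R^n}\abs{D^lf_j}\leq C\,2^{-j(2-l)}
  \qquad\text{for }l=0,1,2\text{ and }j\geq0 .
\end{equation}

For $j=0$ this holds because $\hat f_0$ is integrable and has compact support.
For $j\geq1$ put $r=2^{-j}$. By the definition of $g_r$,
\[
  \hat g_r(\xi)=p_r(r\xi)\,\hat u(\xi),\qquad\text{where}\quad
  p_r(\xi):=\abs{\xi}^2\bigl(\abs{\xi}^2-\lambda r^2\bigr)\hat\eta(\xi).
\]
On $A$ we have $\hat\eta(\xi)=\int\eta(x)\cos(x\cdot\xi)\,dx\geq\cos1$, and so
$p_r\geq(1-\lambda)\cos1>0$. Thus $\beta/p_r$, extended by zero, is a smooth
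function supported in $A$, and each of its derivatives is bounded uniformly in
$r$. Its inverse Fourier transform $K_r$ is therefore bounded in the Schwartz
space uniformly in $r$. In particular $\norm{D^lK_r}_{L^1}\leq C$ for $l\leq2$.
Now $\hat f_j(\xi)=\hat K_r(r\xi)\,\hat g_r(\xi)$, that is,
\[
  f_j=r^{-n}K_r(\cdot/r)*g_r .
\]
By Lemma~\ref{la:bump},
$\abs{D^lf_j}\leq r^{-l}\norm{D^lK_r}_{L^1}\sup\abs{g_r}\leq Cr^{2-l}$. This
proves \eqref{eq:blocks}.

By \eqref{eq:blocks} the series $\sum f_j$ and $\sum\nabla f_j$ converge
uniformly, which gives the first assertion. Using \eqref{eq:blocks} with $l=2$
for $j<N$ and with $l=1$ for $j\geq N$, we obtain
\[
  \abs{\nabla u(x)-\nabla u(y)}
  \leq\sum_{j=0}^{N-1}C\abs{x-y}+\sum_{j=N}^\infty C2^{-j},
\]
and \eqref{eq:loglip} follows. If $0<\abs{x-y}\leq1$, the choice
$2^{-N}<\abs{x-y}\leq2^{1-N}$ gives the bound $C\abs{x-y}\log(2/\abs{x-y})$.
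\end{proof}

\subsection{The optimal domain}

We identify $u$ with its $C^1$ representative and define the open set
\begin{equation}\label{eq:domain}
  \Omega^\ast:=\{u\neq0\}\cup\{\nabla u\neq0\}.
\end{equation}
Since $\nabla u=0$ almost everywhere outside $S(u)$, the sets $\Omega^\ast$ and
$S(u)$ differ by a null set. So $\abs{\Omega^\ast}=\omega_0$ by
\eqref{eq:volume}. It remains to check the boundary conditions. Cutting off $u$
at distance $2^{-j}$ from the boundary causes an error of size at most $Cj$ in
$\Delta u$. These errors have disjoint supports, and they can be averaged away
because $\sum1/j$ diverges.

\begin{lemma}\label{la:clamped}
The function $u$ belongs to $W^{2,2}_0(\Omega^\ast)$.
\end{lemma}

\begin{proof}
Let $d(x):=\operatorname{dist}(x,\R^n\setminus\Omega^\ast)$. The layers
$L_j:=\{2^{-j}<d<2^{1-j}\}$, $j\geq1$, are pairwise disjoint subsets of
$\Omega^\ast$. Given $x\in L_j$, let $y$ be a nearest point of
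$\R^n\setminus\Omega^\ast$, so that $u(y)=0$ and $\nabla u(y)=0$. By
\eqref{eq:loglip} with $N=j$, we have $\abs{\nabla u}\leq Cj2^{-j}$ on the
segment from $y$ to $x$. Hence
\begin{equation}\label{eq:decay}
  \abs{\nabla u}\leq Cj\,2^{-j}\quad\text{and}\quad\abs{u}\leq Cj\,4^{-j}
  \qquad\text{in }L_j .
\end{equation}

With $r=2^{-j}$ put $\zeta_j:=\eta_r*\one_{\{d>3r/2\}}$. This smooth function
takes values in $[0,1]$. It equals $0$ where $d\leq5r/4$ and $1$ where
$d\geq7r/4$, and
\[
  \abs{\nabla\zeta_j}\leq C\,2^j\,\one_{L_j},\qquad
  \abs{\Delta\zeta_j}\leq C\,4^j\,\one_{L_j}.
\]
The set $\{d\geq r\}$ is compact, for otherwise $\Omega^\ast$ would contain
infinitely many disjoint balls of radius $r$. So
$\zeta_j\in C_c^\infty(\Omega^\ast)$ and $\zeta_ju\in W^{2,2}_0(\Omega^\ast)$.
By \eqref{eq:decay},
\[
  \abs{\Delta(\zeta_ju)-\zeta_j\Delta u}
  =\abs{2\nabla\zeta_j\cdot\nabla u+u\,\Delta\zeta_j}\leq Cj\,\one_{L_j}.
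\]
Now form the convex combinations
\[
  z_N:=\frac1{H_N}\sum_{j=1}^N\frac{\zeta_j}{j},\qquad\text{where}\quad
  H_N:=\sum_{j=1}^N\frac1j\longrightarrow\infty .
\]
Since the layers are disjoint,
\[
  \norm{\Delta(z_Nu)-z_N\Delta u}\leq\frac{C\,\abs{\Omega^\ast}^{1/2}}{H_N}
  \longrightarrow0 .
\]
For $x\in\Omega^\ast$ we have $\zeta_j(x)=1$ for all large $j$, so $z_N(x)\to1$.
Outside $\Omega^\ast$, both $u$ and $\Delta u$ vanish almost everywhere. By
dominated convergence, $z_Nu\to u$ and $z_N\Delta u\to\Delta u$ in $L^2(\R^n)$.
Thus the functions $z_Nu\in W^{2,2}_0(\Omega^\ast)$ converge to $u$ in
$W^{2,2}(\R^n)$.
\end{proof}

We arrive at the main theorem.

\begin{theorem}\label{theo:main}
For all $n\geq2$ and $\omega_0>0$, the buckling load attains its minimum in
$\Oc$. More precisely:
\begin{enumerate}
\item For every minimizing function $u$, the open set $\Omega^\ast$ in
\eqref{eq:domain} satisfies $\abs{\Omega^\ast}=\omega_0$ and
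$\Lambda(\Omega^\ast)=\Lc=\lambda$, and $u$ is a first buckling eigenfunction of
$\Omega^\ast$.
\item Let $(\Omega_k)_k\subset\Oc$ with $\Lambda(\Omega_k)\to\Lc$, and let $u_k$
be a first eigenfunction of $\Omega_k$ with $\norm{\nabla u_k}=1$. After
suitable translations, a subsequence of $(u_k)_k$ converges in $W^{2,2}(\R^n)$
to a minimizing function.
\end{enumerate}
\end{theorem}

\begin{proof}
Minimizing functions exist by Proposition~\ref{prop:existence}. If $u$ is one of
them, we have seen that $\Omega^\ast$ is open and has measure $\omega_0$. By
Lemma~\ref{la:clamped} and \eqref{eq:lambda},
\[
  \Lc\leq\Lambda(\Omega^\ast)\leq\Ray(u)=\lambda\leq\Lc .
\]
This proves the first assertion. In the second one, the $u_k$ are admissible and
$\Ray(u_k)\to\Lc=\lambda$, so Proposition~\ref{prop:existence} applies to them.
\end{proof}

Connectedness follows by the same reasoning as in \cite{Sto}.

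\begin{corollary}
The optimal set $\Omega^\ast$ is connected.
\end{corollary}

\begin{proof}
Suppose that $\Omega^\ast$ is the disjoint union of two nonempty open sets
$\Omega_1$ and $\Omega_2$. Multiplication by $\one_{\Omega_i}$ maps
$C_c^\infty(\Omega^\ast)$ into $C_c^\infty(\Omega_i)$ and does not increase the
$W^{2,2}$ norm. So $v_i:=u\one_{\Omega_i}$ belongs to $W^{2,2}_0(\Omega_i)$ by
Lemma~\ref{la:clamped}. Both $v_i$ are admissible, because
$\abs{S(v_i)}=\abs{\Omega_i}\in(0,\omega_0)$. From $Q(v_1)+Q(v_2)=Q(u)=0$ and
$Q(v_i)\geq0$ we see that both are minimizing functions. This contradicts
\eqref{eq:volume}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D.~R.~Adams and L.~I.~Hedberg, \emph{Function Spaces and Potential
Theory}, Springer, 1996.

\bibitem{Ahl} L.~V.~Ahlfors, Finitely generated Kleinian groups,
\emph{Amer. J. Math.} 86 (1964), 413--429.

\bibitem{AC} H.~W.~Alt and L.~A.~Caffarelli, Existence and regularity for a
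minimum problem with free boundary, \emph{J. Reine Angew. Math.} 325 (1981),
105--144.

\bibitem{AB} M.~S.~Ashbaugh and D.~Bucur, On the isoperimetric inequality for
the buckling of a clamped plate, \emph{Z. Angew. Math. Phys.} 54 (2003),
756--770.

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier Analysis
and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{Bers} L.~Bers, An approximation theorem, \emph{J. Analyse Math.} 14
(1965), 1--4.

\bibitem{BL} H.~Brezis and E.~H.~Lieb, A relation between pointwise convergence
of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} 88
(1983), 486--490.

\bibitem{BHP} T.~Brian\c{c}on, M.~Hayouni and M.~Pierre, Lipschitz continuity of
state functions in some optimal shaping, \emph{Calc. Var. Partial Differential
Equations} 23 (2005), 13--32.

\bibitem{BMPV} D.~Bucur, D.~Mazzoleni, A.~Pratelli and B.~Velichkov, Lipschitz
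regularity of the eigenfunctions on optimal domains, \emph{Arch. Ration. Mech.
Anal.} 216 (2015), 117--151.

\bibitem{DSZ1} G.~Dai, Y.~Sun and Y.~Zhang, Proof of the P\'olya--Szeg\H{o}
conjecture up to dimension $47$, arXiv:2611.15243.

\bibitem{DSZ2} G.~Dai, Y.~Sun and Y.~Zhang, The P\'olya--Szeg\H{o} buckling
conjecture in dimensions forty-eight and above, arXiv:2612.19973.

\bibitem{DHN} G.~De Philippis, J.~Hirsch and M.~Nahon, Optimal regularity for
vectorial, higher order and non-minimizing Bernoulli problems, arXiv:2609.12180.

\bibitem{Fra} R.~L.~Frank, Openness of shape optimizers in higher-order and
non-scalar problems, arXiv:2509.22487.

\bibitem{GM} H.-C.~Grunau and M.~M\"uller, A biharmonic analogue of the
Alt--Caffarelli problem, \emph{Math. Ann.} (2024).

\bibitem{LN} J.~Lamboley and M.~Nahon, Boundary regularity of a fourth order
Alt--Caffarelli problem and applications to the minimization of the critical
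buckling load, arXiv:2512.18626.

\bibitem{Ley} R.~Leylekian, Existence of an optimal shape for the first
eigenvalue of polyharmonic operators, arXiv:2402.11713.

\bibitem{Lieb} E.~H.~Lieb, On the lowest eigenvalue of the Laplacian for the
intersection of two domains, \emph{Invent. Math.} 74 (1983), 441--448.

\bibitem{Mor} H.~Mortazavi, Sharp Saint-Venant inequalities for clamped plates
under tension and compression, arXiv:2612.50271.

\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, \emph{Isoperimetric Inequalities in
Mathematical Physics}, Princeton University Press, 1951.

\bibitem{Sto} K.~Stollenwerk, On the optimal domain for minimizing the buckling
load of a clamped plate, arXiv:2110.02545.

\bibitem{Tri} H.~Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser,
1992.

\end{thebibliography}

\end{document}
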